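# Minimal model structures always exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal K$ be a locally presentable category and let $I$ and $S$ be sets of maps. We prove in ZFC that the smallest localizer containing $S$ is the class of weak equivalences of a combinatorial model structure with generating cofibrations $I$. In particular, left determined model structures always exist. This proves a statement announced by J. H. Smith in 2002, previously known only under Vopěnka's principle or under extra hypotheses on $I$. More generally, we classify the combinatorial model structures with given cofibrations by small data, and we construct the least one satisfying any set of accessible closure conditions. As an application, we determine how closely a model structure can approximate bisimilarity of higher dimensional transition systems.

## 1. Introduction

Throughout, $\mathcal K$ is a locally presentable category and $I$ is a set of maps. Write $\mathcal T=\mathrm{inj}(I)$ for the maps with the right lifting property against $I$ (*trivial fibrations*). Write $\mathcal C=\mathrm{cof}(I)$ for the maps with the left lifting property against $\mathcal T$ (*cofibrations*).

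A **localizer** is a class of maps $\mathcal W$ such that:

1. $\mathcal W$ has the two-out-of-three property;
2. $\mathcal T\subseteq\mathcal W$;
3. $\mathcal C\cap\mathcal W$ is closed under pushout and transfinite composition.

The weak equivalences of any model structure with cofibrations $\mathcal C$ form a localizer. The basic existence problem is whether the smallest localizer $\mathcal W(S)$ containing a given set $S$ always comes from a model structure. For $S=\varnothing$, such a structure is called *left determined* or *minimal*.

### Previous results

Smith's recognition theorem [B, Theorem 1.7] gives a model structure for every retract-closed localizer satisfying a solution set condition. The difficulty is that the definition of $\mathcal W(S)$ gives no evident bound on size. A positive answer was known in the following cases.

* $\mathcal K$ is a topos and $\mathcal C$ is the class of monomorphisms (Cisinski [C]).
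* Vopěnka's principle, a strong large cardinal axiom, holds (Rosický and Tholen [RT]).
* All objects are cofibrant and there is a suitable left adjoint cylinder functor (Olschok [O]). Gaucher [G1] obtained his model structures on higher dimensional transition systems by constructing such a cylinder.
* $\mathcal C$ is *tractable*, that is, generated by a set of maps with cofibrant domains (Henry [H, Theorem 1.4]). This is the best previous result in ZFC. Henry leaves the general case open.

Rosický [R1, Remark 4.7] reports that in 2002 Smith announced, without extra set theory, that the combinatorial model structures with given cofibrations form a small-complete lattice, so that there is a least one. Rosický records that he could not prove this, and to my knowledge no proof has appeared.

### New results

**Theorem A.** *For every $\mathcal K$, $I$ and every set of maps $S$, the smallest localizer $\mathcal W(S)$ containing $S$ exists and is the class of weak equivalences of a combinatorial model structure with cofibrations $\mathcal C$.*

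This follows from two stronger theorems, which to my knowledge are new in the tractable case as well.

Call a map *$\kappa$-presentable* if its source and target are. Fix a regular cardinal $\lambda$ such that $\mathcal K$ is locally $\lambda$-presentable and the maps in $I$ are $\lambda$-presentable. A regular cardinal $\kappa>\lambda$ is **admissible** if every $\kappa$-presentable map factors, through a $\kappa$-presentable object, as a cofibration followed by a trivial fibration. There are arbitrarily large admissible cardinals (§2). For simplicial sets and monomorphisms, $\aleph_1$ is admissible.

A **$\kappa$-localizer** is a class $V$ of $\kappa$-presentable maps such that:

1. $V$ has the two-out-of-three property;
2. $V$ contains the $\kappa$-presentable trivial fibrations;
3. $\mathcal C\cap V$ is closed under pushout along $\kappa$-presentable maps and under transfinite composition of length $<\kappa$.

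Such a class is closed under isomorphism and essentially small, so we treat it as a set. Let $\operatorname{Ind}V$ be the class of $\kappa$-filtered colimits of members of $V$ in the arrow category $\mathcal K^\to$.

**Theorem B (classification).** *Let $\kappa$ be admissible. For every $\kappa$-localizer $V$, the class $\operatorname{Ind}V$ is the smallest localizer containing $V$. It is the class of weak equivalences of a model structure with cofibrations $\mathcal C$ and generating trivial cofibrations $\mathcal C\cap V$.*

*This gives a bijection between $\kappa$-localizers and the model structures with cofibrations $\mathcal C$ whose trivial cofibrations are generated by $\kappa$-presentable maps.*

For comparison, Low [L] extends a structure on the $\kappa$-presentable objects that already has both factorizations. Theorem B asks for no fibrations, no second factorization and no closure under retracts.

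An **accessible rule** consists of an accessible category $\mathcal D$, a set of accessible functors $P_i:\mathcal D\to\mathcal K^\to$ (the premises, possibly none), and an accessible functor $Q:\mathcal D\to\mathcal K^\to$ (the conclusion). A class $\mathcal W$ *obeys* the rule if, for every object $d$ of $\mathcal D$,
$$P_id\in\mathcal W\text{ for all }i\quad\Longrightarrow\quad Qd\in\mathcal W .$$

**Theorem C.** *For every set of accessible rules there is a smallest localizer obeying them. It is the class of weak equivalences of a combinatorial model structure with cofibrations $\mathcal C$.*

For example, there is always a least *left proper* model structure with cofibrations $\mathcal C$ in which $S$ consists of weak equivalences (Corollary 6).

Section 5 shows that the two smallness hypotheses of Theorem A are sharp. Allowing $S$ to be a class makes the statement equivalent to Vopěnka's principle. Allowing $(\mathcal C,\mathcal T)$ to be any accessible weak factorization system makes it false.

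Section 6 treats the question that motivated [G1], a homotopical interpretation of bisimulation. No model structure on pointed cubical transition systems has bisimilarity as its relation of weak equivalence. The finest attainable relation containing bisimilarity is mutual simulation.

### The idea

The main observation is that every localizer, with no smallness assumption, is closed under colimits of $\lambda$-chains with arbitrary transition maps. This lets us interleave approximations of several weak equivalences by $\kappa$-presentable ones. Two-out-of-three, and any other accessible rule, then passes from $V$ to $\operatorname{Ind}V$. No cylinders, homotopies or cofibrant objects are used.

## 2. Conventions and standard facts

We work in ZFC. Classes are definable with parameters, and statements about all localizers are schemes. The smallest localizers above will be constructed from sets.

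We use the following facts from [AR]. For regular $\kappa\ge\lambda$, the categories of objects, of maps, and of composable pairs of maps of $\mathcal K$ are locally $\kappa$-presentable, and $\kappa$-presentability in them is tested objectwise. A $\kappa$-small colimit of $\kappa$-presentable objects is $\kappa$-presentable. In a $\kappa$-accessible category $\mathcal D$, each object $d$ is the colimit of the $\kappa$-filtered category $\mathcal D_\kappa/d$ of $\kappa$-presentable objects over it.

**Uniformization** ([MP, 2.4.9], [AR, 2.19]). Given a set of accessible functors, there are arbitrarily large regular $\kappa$ such that their domains and codomains are $\kappa$-accessible and the functors preserve $\kappa$-filtered colimits and $\kappa$-presentable objects.

The small object argument factors each map as $f=Rf\circ Lf$ with $Lf\in\mathcal C$ and $Rf\in\mathcal T$, where $L,R:\mathcal K^\to\to\mathcal K^\to$ are accessible [D, Proposition 7.1]. Uniformization applied to $L$ gives arbitrarily large admissible cardinals.

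**Recognition** ([Ho, Theorem 2.1.19]). Let $J$ be a set of cofibrations and let $\mathcal W$ be a class of maps. Suppose that:

* (a) $\mathcal W$ has the two-out-of-three property and is closed under retracts;
* (b) every relative $J$-cell complex, meaning a transfinite composite of pushouts of maps in $J$, lies in $\mathcal W$;
* (c) $\mathcal T\subseteq\mathcal W$;
* (d) $\mathcal W\cap\mathrm{inj}(J)\subseteq\mathcal T$.

Then $\mathcal K$ has a model structure with weak equivalences $\mathcal W$, generating cofibrations $I$ and generating trivial cofibrations $J$.

Finally, we use this description of $\operatorname{Ind}V$:

> $(*)$ A map $f$ lies in $\operatorname{Ind}V$ if and only if every morphism $u\to f$ in $\mathcal K^\to$, with $u$ $\kappa$-presentable, factors through a member of $V$.

Necessity is the definition of presentability. Conversely, the condition makes the members of $V$ a cofinal, $\kappa$-filtered full subcategory of $(\mathcal K^\to)_\kappa/f$. It follows from $(*)$ that $\operatorname{Ind}V$ is closed under retracts.

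## 3. Three lemmas

In this section $\kappa>\lambda$ is admissible, $V$ is a $\kappa$-localizer, and $J=\mathcal C\cap V$.

For the weak equivalences of a combinatorial model structure, closure under sufficiently filtered colimits is known ([D, Proposition 7.3], [RR, Proposition 4.1]). The first lemma shows that, for chains, the localizer axioms alone suffice.

**Lemma 1.** *Let $(f_\alpha:X_\alpha\to Y_\alpha)_{\alpha<\lambda}$ be any chain in $\mathcal K^\to$, not necessarily continuous, with all $f_\alpha\in V$. Then its colimit lies in $V$. Moreover, $V$ is closed under retracts.*

*Proof.* For a chain $Z$ write $Z_{<\alpha}=\operatorname{colim}_{\beta<\alpha}Z_\beta$. Put $X_\lambda=X_{<\lambda}$.

We construct a chain $(E_\alpha)_{\alpha<\lambda}$ of $\kappa$-presentable objects and a natural factorization $X_\alpha\to E_\alpha\to Y_\alpha$ of $f_\alpha$. Let $\alpha\le\lambda$ and suppose this has been done below $\alpha$. The object
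$$M_\alpha=X_\alpha\sqcup_{X_{<\alpha}}E_{<\alpha}$$
is $\kappa$-presentable, because $\lambda<\kappa$. If $\alpha<\lambda$, use admissibility to factor the induced map $M_\alpha\to Y_\alpha$ as
$$M_\alpha\xrightarrow{\ m_\alpha\ }E_\alpha\xrightarrow{\ t_\alpha\ }Y_\alpha,\qquad m_\alpha\in\mathcal C,\quad t_\alpha\in\mathcal T,$$
with $E_\alpha$ $\kappa$-presentable. The transition maps are the composites $E_\beta\to M_\alpha\to E_\alpha$.

Fix $\alpha\le\lambda$. The objects $N_\gamma=X_\alpha\sqcup_{X_{<\gamma}}E_{<\gamma}$, for $\gamma\le\alpha$, form a continuous chain from $X_\alpha$ to $M_\alpha$. For $\gamma<\alpha$ we have
$$N_\gamma=X_\alpha\sqcup_{X_\gamma}M_\gamma,\qquad N_{\gamma+1}=X_\alpha\sqcup_{X_\gamma}E_\gamma,$$
so $N_\gamma\to N_{\gamma+1}$ is a pushout of $m_\gamma$. Therefore
$$m_\gamma\in J\text{ for all }\gamma<\alpha\quad\Longrightarrow\quad (X_\alpha\to M_\alpha)\in J.\tag{1}$$

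For $\alpha<\lambda$ we have $f_\alpha=t_\alpha\circ m_\alpha\circ(X_\alpha\to M_\alpha)$, with $f_\alpha,t_\alpha\in V$. By induction, (1) and two-out-of-three give $m_\alpha\in J$ for every $\alpha<\lambda$.

Now apply (1) with $\alpha=\lambda$. It shows that $X_{<\lambda}\to M_\lambda=E_{<\lambda}$ lies in $J$. The map $E_{<\lambda}\to Y_{<\lambda}$ is the $\lambda$-filtered colimit of the $t_\alpha$. Every square from a member of $I$ to it factors through some $t_\alpha$, so it is a trivial fibration, and it is $\kappa$-presentable. The composite of these two maps is $\operatorname{colim}f_\alpha$, which therefore lies in $V$.

A retract of $v\in V$ is the colimit of the $\lambda$-chain whose terms are all $v$ and whose transition maps, for $\alpha<\beta$, are all the corresponding idempotent. ∎

The next lemma uses the interleaving argument familiar from the pseudopullback theorem for accessible categories (see [RR, §2]). Lemma 1 is what makes that argument available here.

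**Lemma 2.** *Let $(\mathcal D,(P_i),Q)$ be a rule with fewer than $\kappa$ premises. Assume that $\mathcal D$ is $\kappa$-accessible and has $\lambda$-filtered colimits, and that the $P_i$ and $Q$ preserve $\lambda$-filtered colimits and $\kappa$-presentable objects. If $V$ obeys the rule at all $\kappa$-presentable objects of $\mathcal D$, then $\operatorname{Ind}V$ obeys the rule.*

*Proof.* Suppose $P_id\in\operatorname{Ind}V$ for all $i$. Let $\mathcal E=\mathcal D_\kappa/d$. This category is $\kappa$-filtered, its colimit is $d$, and all our functors preserve this colimit.

We claim that for every $e\in\mathcal E$ there is a morphism $e\to e'$ in $\mathcal E$ such that each $P_ie\to P_ie'$ factors through a member of $V$.

First fix $i$. By $(*)$, the morphism $P_ie\to P_id$ factors through some $v\in V$. Since $v$ is $\kappa$-presentable, $v\to P_id$ factors through $P_ie'$ for some $e\to e'$. The two resulting morphisms $P_ie\rightrightarrows P_ie'$ agree in $P_id$. Since $P_ie$ is $\kappa$-presentable, they agree after enlarging $e'$. There are fewer than $\kappa$ premises and $\mathcal E$ is $\kappa$-filtered, so a single $e\to e'$ serves for all $i$. This proves the claim.

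Now let $u\to Qd$ be given, with $u$ $\kappa$-presentable. It factors through $Qe_0$ for some $e_0\in\mathcal E$. Build a chain $(e_\alpha)_{\alpha<\lambda}$ in $\mathcal E$, using the claim at successor stages and any cocone at limit stages. For every $i$ we obtain factorizations of the transition maps
$$P_ie_\alpha\to v_{i,\alpha}\to P_ie_{\alpha+1},\qquad v_{i,\alpha}\in V.$$

Let $e_\lambda=\operatorname{colim}_{\alpha<\lambda}e_\alpha$, computed in $\mathcal D$. It is $\kappa$-presentable and maps to $d$. The composites $v_{i,\alpha}\to P_ie_{\alpha+1}\to P_ie_\beta\to v_{i,\beta}$, for $\alpha<\beta$, make $(v_{i,\alpha})_{\alpha<\lambda}$ a chain. It has the same colimit as $(P_ie_\alpha)$, namely $P_ie_\lambda$.

By Lemma 1, $P_ie_\lambda\in V$ for every $i$. Hence $Qe_\lambda\in V$. The morphism $u\to Qd$ factors through $Qe_\lambda$, so $Qd\in\operatorname{Ind}V$ by $(*)$. ∎

The last lemma is a form of the fat small object argument of Lurie and of Makkai, Rosický and Vokřínek [MRV], which Henry also uses. We give a direct proof.

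**Lemma 3.** *Every relative $J$-cell complex lies in $\operatorname{Ind}V$.*

*Proof.* Let $(X_\alpha)_{\alpha\le\delta}$ be a continuous chain in which $X_\alpha\to X_{\alpha+1}$ is a pushout of a map $j_\alpha:A_\alpha\to B_\alpha$ in $J$. Denote the other sides of this square by $a_\alpha:A_\alpha\to X_\alpha$ and $b_\alpha:B_\alpha\to X_{\alpha+1}$. For a set $M$, write $M\cdot A$ for the coproduct of $M$ copies of $A$.

A *complex over $X$* consists of a continuous chain $(Z_\alpha)_{\alpha\le\delta}$, a natural map $Z\to X$, sets $M_\alpha$ for $\alpha<\delta$, and pushout squares
$$\begin{array}{ccc}M_\alpha\cdot A_\alpha&\longrightarrow&Z_\alpha\\ \downarrow&&\downarrow\\ M_\alpha\cdot B_\alpha&\longrightarrow&Z_{\alpha+1}.\end{array}$$
The left map is $M_\alpha\cdot j_\alpha$, and we require that on each summand the composites to $X_\alpha$ and $X_{\alpha+1}$ are $a_\alpha$ and $b_\alpha$. A morphism of complexes is a natural map over $X$ together with functions between the sets $M_\alpha$, compatible with the squares. Since colimits commute with colimits, complexes over $X$ have all small colimits, computed separately on each $Z_\alpha$ and each $M_\alpha$.

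Call a complex *bounded* if $Z_0$ is $\kappa$-presentable and $\sum_\alpha|M_\alpha|<\kappa$. In that case $Z_0\to Z_\delta$ is a composite of fewer than $\kappa$ pushouts of maps in $J$, all between $\kappa$-presentable objects, so it lies in $J$.

Bounded complexes are closed under $\kappa$-small colimits. They therefore form an essentially small $\kappa$-filtered category $\mathcal B$. Let $Z^\infty$ be the colimit of all bounded complexes. Then $Z^\infty_0\to Z^\infty_\delta$ lies in $\operatorname{Ind}V$. It remains to show, by induction on $\alpha$, that $Z^\infty_\alpha\to X_\alpha$ is invertible.

For $\alpha=0$, the functor $\mathcal B\to\mathcal K_\kappa/X_0$ sending $Z$ to $Z_0$ has a left adjoint, given by the constant chain with no cells. It is therefore cofinal, and $Z_0^\infty\cong X_0$. Limit stages follow from continuity.

Suppose $Z^\infty_\alpha\cong X_\alpha$. For the successor stage it suffices to show that $M^\infty_\alpha$ has exactly one element.

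*It is nonempty.* Since $A_\alpha$ is $\kappa$-presentable, $a_\alpha$ lifts to $Z_\alpha$ for some bounded $Z$. Keep $Z$ up to $Z_\alpha$, attach one cell along this lift, and attach no later cells. The result is a bounded complex with $M_\alpha\ne\varnothing$.

*It has at most one element.* Any two elements are represented by $m,m'\in M_\alpha$ in a single bounded complex $Z$. Their attaching maps $A_\alpha\to Z_\alpha$ agree in $X_\alpha\cong Z^\infty_\alpha$. After moving along a morphism of $\mathcal B$, we may assume that they agree in $Z_\alpha$. Let $Z'$ agree with $Z$ up to $Z_\alpha$, have one cell attached along this common map, and have no later cells. The elements $m$ and $m'$ define two morphisms $Z'\rightrightarrows Z$. Their coequalizer is bounded and identifies $m$ with $m'$. ∎

## 4. Proofs of the main theorems

### Proof of Theorem B

We apply the recognition theorem to $\operatorname{Ind}V$ and a set of representatives of $J=\mathcal C\cap V$.

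(a) Closure under retracts follows from $(*)$. The two-out-of-three property consists of three rules on the category of composable pairs $(f,g)$, built from the functors $f$, $g$ and $gf$. Lemma 2 applies to each of them.

(b) This is Lemma 3.

(c) Let $t\in\mathcal T$, and let $u\to t$ be a square with $u$ $\kappa$-presentable. Factor $u=qi$ through a $\kappa$-presentable object, with $i\in\mathcal C$ and $q\in\mathcal T$. A lift of $i$ against $t$ factors the square as $u\to q\to t$. Since $q\in V$, $(*)$ gives $t\in\operatorname{Ind}V$.

(d) This step is as in Smith's theorem. Let $p:X\to Y$ lie in $\operatorname{Ind}V\cap\mathrm{inj}(J)$, and take a square from a map $i:A\to B$ in $I$ to $p$. By $(*)$ it factors through some $v:A'\to B'$ in $V$. Factor $v$ as
$$A'\xrightarrow{\ j\ }E\xrightarrow{\ q\ }B'$$
with $j\in\mathcal C$, $q\in\mathcal T$ and $E$ $\kappa$-presentable. Then $j\in J$ by two-out-of-three. Lift $i$ against $q$ to get $B\to E$, and lift $j$ against $p$ to get $E\to X$. The composite solves the original lifting problem, so $p\in\mathcal T$.

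This gives the model structure. In particular, $\operatorname{Ind}V$ is a localizer.

We will use the following observation twice:

> $(**)$ If a model structure with cofibrations $\mathcal C$ has a set $J'$ of generating trivial cofibrations, then every localizer containing $J'$ contains all its weak equivalences.

Indeed, each weak equivalence factors as a relative $J'$-cell complex followed by a fibration, and this fibration is trivial by two-out-of-three.

By $(**)$, every localizer containing $V$ contains $\operatorname{Ind}V$.

It remains to prove the bijection. By $(*)$, a $\kappa$-presentable member of $\operatorname{Ind}V$ is a retract of a member of $V$. It lies in $V$ by Lemma 1. Thus $V$ is recovered from $\operatorname{Ind}V$.

Conversely, take a model structure with cofibrations $\mathcal C$, weak equivalences $\mathcal W$, and a set $J'$ of $\kappa$-presentable generating trivial cofibrations. The $\kappa$-presentable members of $\mathcal W$ form a $\kappa$-localizer $V$. We have $\operatorname{Ind}V\subseteq\mathcal W$ by minimality. Since $J'\subseteq V$, we have $\mathcal W\subseteq\operatorname{Ind}V$ by $(**)$. ∎

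### Proof of Theorem C

Enlarge $\lambda$ so that all categories in the given rules have $\lambda$-filtered colimits and all functors in the rules preserve them. Apply uniformization to these functors together with $L$. This gives an admissible $\kappa>\lambda$, larger than the number of premises of each rule, such that every rule satisfies the size hypotheses of Lemma 2.

Let $V$ be the intersection of all $\kappa$-localizers that obey the rules at $\kappa$-presentable objects. The class of all $\kappa$-presentable maps is one of them, and the intersection is again one. By Theorem B, $\operatorname{Ind}V$ is the class of weak equivalences of a combinatorial model structure with cofibrations $\mathcal C$. By Lemma 2, it obeys the rules.

Let $\mathcal W$ be any localizer obeying the rules. Its $\kappa$-presentable members form one of the $\kappa$-localizers just intersected. Hence $V\subseteq\mathcal W$, and Theorem B gives $\operatorname{Ind}V\subseteq\mathcal W$. ∎

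### Proof of Theorem A

For each $s\in S$, take the rule on the terminal category with no premises and conclusion $s$, and apply Theorem C. ∎

Explicitly, take any admissible $\kappa$ for which the maps of $S$ are $\kappa$-presentable, and let $V$ be the $\kappa$-localizer generated by $S$. Then $\mathcal W(S)=\operatorname{Ind}V$ by Theorem B. The number of maps in $S$ plays no role in the choice of $\kappa$.

### Consequences

Order the model structures with cofibrations $\mathcal C$ by inclusion of weak equivalences.

**Corollary 4 (Smith's announcement).** *The combinatorial model structures with cofibrations $\mathcal C$ have all set-indexed joins and meets. The least one is left determined, and it is least among all model structures with cofibrations $\mathcal C$.*

*Proof.* The least element is $\mathcal W(\varnothing)$. By $(**)$, the join of a family with generating trivial cofibrations $J_k$ is $\mathcal W(\bigcup_kJ_k)$. Meets are given by intersecting the weak equivalences, as was already shown in [R1, Corollary 4.3]. ∎

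**Corollary 5.** *Every localizer is closed under retracts and has the two-out-of-six property.*

*Proof.* Every subset $S$ of a localizer $\mathcal W$ lies in $\mathcal W(S)\subseteq\mathcal W$, and the weak equivalences of a model structure have both properties. ∎

So the definitions of localizer with and without closure under retracts agree.

**Corollary 6.** *Impose any set of conditions of the following kinds on a model structure with cofibrations $\mathcal C$. There is a least model structure satisfying them, and it is combinatorial.*

1. *A given map is a weak equivalence.*
2. *All maps in $\mathrm{inj}(P)$ are weak equivalences, for a given set of maps $P$.*
3. *A given accessible functor $F:\mathcal K\to\mathcal K$ preserves weak equivalences, or reflects them.*
4. *The model structure is left proper.*
5. *The pushout-product axiom holds for a given biclosed monoidal structure in which pushout-products of cofibrations are cofibrations.*

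*Proof.* We express each condition by accessible rules and apply Theorem C. Conditions 1 and 3 are already rules.

For 2, use no premises, and take as conclusion the right factor $R_Pf$ of the small object argument for $P$. Every $f\in\mathrm{inj}(P)$ is a retract of $R_Pf$.

For 4, let $\mathcal D$ be the category of spans $X\xleftarrow{w}A\xrightarrow{f}B$. The premise is $w$, and the conclusion is the pushout of $w$ along $Lf$.

For 5, let $\mathcal D$ be the category of pairs of maps $(f,g)$. Use two rules with premise $f$, whose conclusions are the pushout-products $Lf\,\square\,Lg$ and $Lg\,\square\,Lf$.

The rules for 4 and 5 are equivalent to the stated conditions because every cofibration $f$ is a retract of $Lf$ under its domain. ∎

## 5. The hypotheses are sharp

### Proper classes of generators

Under Vopěnka's principle, every localizer gives a combinatorial model structure, by [R1, Corollary 4.4] and Corollary 5. Rosický showed that this conclusion implies the principle [R1, Example 4.5]. In fact the word "combinatorial" can be dropped.

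**Proposition 7.** *If Vopěnka's principle fails, there are $\mathcal K$, $I$ and a localizer that is not the class of weak equivalences of any model structure with cofibrations $\mathcal C$.*

*Proof.* Failure of the principle gives a proper class $\mathcal G$ of graphs with no homomorphisms between them other than identities [AR, Chapter 6]. These graphs are nonempty. Let $\mathcal K$ be the category of sets with two binary relations, and give each $G\in\mathcal G$ the total relation as its second relation.

Let $I$ consist of the maps $\varnothing\to A$ and $A\sqcup A\to A$ for finite $A$. Then $\mathcal T$ consists of the isomorphisms, and every map is a cofibration.

Let $\Omega$ be the disjoint union of all $G\in\mathcal G$, a class-sized structure. Let $\mathcal W$ consist of the maps $f:X\to Y$ such that every homomorphism $X\to\Omega$ extends uniquely along $f$. Such homomorphisms are sets, so $\mathcal W$ is a definable class. Unique extension satisfies two-out-of-three and is preserved by pushouts and transfinite composites. Hence $\mathcal W$ is a localizer.

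Because of the total relation, a homomorphism $G\to\Omega$ lands in one summand, so it is the inclusion. Thus $\varnothing\to G$ lies in $\mathcal W$ for each $G\in\mathcal G$.

Suppose the model structure exists, and let $Z$ be a fibrant replacement of $\varnothing$. Every $G\in\mathcal G$ maps to $Z$ by lifting, and $Z$ maps to $\Omega$ since $\varnothing\to Z$ lies in $\mathcal W$. The image of the set $Z$ then contains every summand of $\Omega$, which is impossible. ∎

### Accessible weak factorization systems

A weak factorization system is *accessible* if it has an accessible functorial factorization. Rosický [R2] studied analogues of Smith's theorem in this setting, under additional hypotheses. Localizers are defined as before. The next example shows that both Theorem A and the literal analogue of Smith's theorem fail.

**Proposition 8.** *There are an accessible weak factorization system $(\mathcal C,\mathcal T)$ on abelian groups and an accessible, accessibly embedded localizer $\mathcal W_1$ such that no model structure with cofibrations $\mathcal C$ has its weak equivalences contained in $\mathcal W_1$.*

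*Proof.* Let $\mathcal F$ be the class of $\aleph_1$-free groups, those whose countable subgroups are free. It is closed under subgroups, products (by the Baer–Specker theorem), direct sums and $\aleph_1$-filtered colimits. Its members are the flat Mittag-Leffler $\mathbb Z$-modules. Bazzoni and Šťovíček [BŠ] proved in ZFC that $\mathcal F$ is not precovering. That is, there is a group $M$ admitting no map $F\to M$, with $F\in\mathcal F$, through which all maps from members of $\mathcal F$ to $M$ factor.

Let $\rho X$ be the intersection of the kernels of all maps from $X$ to members of $\mathcal F$. Then $rX=X/\rho X$ is the reflection of $X$ into $\mathcal F$. By the closure properties above, $r$ and $\rho$ preserve $\aleph_1$-filtered colimits.

Let $\mathcal C$ consist of the maps $X\to Y$ along which every map from $X$ to a member of $\mathcal F$ extends. Let $\mathcal T$ consist of the split epimorphisms with kernel in $\mathcal F$. Both classes are closed under retracts, and $\mathcal C$ lifts against $\mathcal T$. The factorization $X\to Y\oplus rX\to Y$ makes them an accessible weak factorization system.

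Let $\mathcal W_1$ be the class of maps inverted by $\rho$. It has the two-out-of-three property and contains $\mathcal T$. It is accessible and accessibly embedded by [AR, Remark 2.50].

We claim that a map $f:X\to Y$ in $\mathcal C$ lies in $\mathcal W_1$ if and only if it is injective with cokernel in $\mathcal F$. Since $f\in\mathcal C$, the map $rf$ is a split monomorphism. If $\rho f$ is invertible, the snake lemma shows that $f$ is injective with cokernel $\operatorname{coker}(rf)\in\mathcal F$. Conversely, suppose $f$ is an inclusion with cokernel in $\mathcal F$. Then $\rho Y\subseteq X$, and $X\cap\rho Y=\rho X$ because $rf$ is injective. This proves the claim.

The claim shows that $\mathcal C\cap\mathcal W_1$ is closed under pushout. Now take a continuous chain $(X_\alpha)$ with links in $\mathcal C\cap\mathcal W_1$ and successive cokernels $F_\alpha$. The links of the chain $(X_\alpha/X_0)$ lie in $\mathcal C$, and a map in $\mathcal C$ with source in $\mathcal F$ splits. By induction, $X_\alpha/X_0\cong\bigoplus_{\beta<\alpha}F_\beta\in\mathcal F$. So $\mathcal C\cap\mathcal W_1$ is closed under transfinite composition, and $\mathcal W_1$ is a localizer.

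Suppose a model structure as in the statement exists. For $F\in\mathcal F$, the map $F\to0$ lies in $\mathcal T$, so $0\to F$ is a trivial cofibration. By the claim, these are the only trivial cofibrations with source $0$. Factor $0\to M$ as a trivial cofibration followed by a fibration $F\to M$. Then $F\in\mathcal F$, and every map from a member of $\mathcal F$ to $M$ lifts to $F$. This contradicts the choice of $M$. ∎

## 6. Bisimulation

Fix a set $P$ of maps of $\mathcal K$, regarded as extensions of execution paths. Following Joyal, Nielsen and Winskel [JNW], call the maps in $\mathrm{inj}(P)$ *open*, and call $X$ and $Y$ *bisimilar* if there is a span $X\leftarrow Z\to Y$ of open maps.

Write $X\preceq Y$, read "$Y$ simulates $X$", if there is a span $X\leftarrow Z\to Y$ whose left leg is open. Call $X$ and $Y$ *mutually similar* if $X\preceq Y\preceq X$.

Call $Z$ *$P$-cofibrant* if $\varnothing\to Z$ lies in $\mathrm{cof}(P)$. The small object argument gives an open map $UX\to X$ with $UX$ $P$-cofibrant. Maps from $P$-cofibrant objects lift along open maps, so the following are equivalent:

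* $X\preceq Y$;
* there is a map $UX\to Y$;
* every $P$-cofibrant object admitting a map to $X$ admits a map to $Y$.

In particular $\preceq$ is a preorder, and any map $X\to Y$ gives $X\preceq Y$.

**Theorem 9.**

1. *For every set $I$, there is a least model structure with cofibrations $\mathrm{cof}(I)$ in which open maps are weak equivalences. It is combinatorial.*
2. *Assume the fold map $M\cdot X\to X$ is open for every object $X$ and every nonempty set $M$. In any model structure on $\mathcal K$ in which bisimilar objects are weakly equivalent, mutually similar objects are weakly equivalent.*
3. *There is a model structure on $\mathcal K$ in which open maps are weak equivalences, and two objects are weakly equivalent exactly when they are mutually similar.*

The structure in part 3 is a variant of the core model structures of Droz and Zakharevich [DZ].

*Proof.* Part 1 is a case of Corollary 6.

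For part 2, let $\gamma:\mathcal K\to\mathrm{Ho}\,\mathcal K$ be the localization. The homotopy category is locally small. Given $X$, choose a set $M$ of cardinality greater than that of $\mathrm{Hom}(\gamma X,\gamma X)$. Since $M\cdot X$ is bisimilar to $X$, we have $\gamma(M\cdot X)\cong\gamma X$. Hence there are distinct $m,n\in M$ whose coproduct injections satisfy $\gamma\iota_m=\gamma\iota_n$.

For any $f,g:X\to Y$ there is $h:M\cdot X\to Y$ with $h\iota_m=f$ and $h\iota_n=g$. Thus $\gamma$ identifies all parallel maps of $\mathcal K$.

If $X$ and $Y$ are mutually similar, lifting gives maps $UX\rightleftarrows UY$. Their images under $\gamma$ are inverse to each other. Therefore $\gamma X\cong\gamma UX\cong\gamma UY\cong\gamma Y$.

For part 3, let $\mathcal W_0$ consist of the maps $X\to Y$ with $Y\preceq X$. These are the maps inverted by a functor to a preorder, so $\mathcal W_0$ has the two-out-of-three property and is closed under retracts.

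With $Z$ ranging over the $P$-cofibrant objects, let $\mathcal T_0$ be the class of maps with the right lifting property against all $\varnothing\to Z$. Let $\mathcal F_0$ be defined in the same way from the first injections $Z\to Z\sqcup Z$. Thus $X\to Y$ lies in $\mathcal F_0$ exactly when each map $Z\to Y$ lifts whenever $Z$ admits some map to $X$. It follows that $\mathcal T_0=\mathcal F_0\cap\mathcal W_0$. This class contains the open maps.

Let $\mathcal C_0$ and $\mathcal A_0$ be the left lifting classes of $\mathcal T_0$ and $\mathcal F_0$. Every $f:X\to Y$ has the factorizations
$$X\to X\sqcup UY\to Y,\qquad X\xrightarrow{\ a\ }X\sqcup U(X\times Y)\xrightarrow{\ p\ }Y.$$
The first is a $(\mathcal C_0,\mathcal T_0)$-factorization.

In the second, $a$ is a pushout of $Z\to Z\sqcup Z$ for $Z=U(X\times Y)$, and it has a retraction. So $a\in\mathcal A_0\cap\mathcal W_0$. To see that $p\in\mathcal F_0$, take a map $Z\to Y$ from a $P$-cofibrant object that maps to the source of $p$. Then $Z$ maps to $X$, so the given map lifts to $X\times Y$ and hence to $U(X\times Y)$.

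If $f\in\mathcal A_0$, then $f$ is a retract of $a$, so $f\in\mathcal C_0\cap\mathcal W_0$. If $f\in\mathcal C_0\cap\mathcal W_0$, then $p\in\mathcal T_0$, so again $f$ is a retract of $a$, and $f\in\mathcal A_0$. Thus we have a model structure with cofibrations $\mathcal C_0$, fibrations $\mathcal F_0$ and weak equivalences $\mathcal W_0$.

The source and target of a map in $\mathcal W_0$ are mutually similar. Conversely, mutually similar objects are joined by weak equivalences $X\leftarrow UX\to Y$. ∎

### Higher dimensional transition systems

Let $\mathcal K$ be the category of cubical transition systems of [G1] equipped with a base state $*$. It is locally presentable, being a coslice of a locally presentable category. A base state is needed here: without one, $\varnothing\to X$ is always open and all systems are bisimilar.

Choose a set of labelled cubes $C_n[x_1,\dots,x_n]$ containing all 1-cubes. Let $P$ consist of the corresponding inclusions of initial states
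$$\{*\}\sqcup\{0_n\}\to\{*\}\sqcup C_n[x_1,\dots,x_n].$$
A pointed map is then open exactly when it is open in the sense of [G1, §9].

**Corollary 10.** *There is no model structure on pointed cubical transition systems in which two objects are weakly equivalent exactly when they are bisimilar. Among the weak equivalence relations of model structures that contain bisimilarity, the finest is mutual similarity.*

*Proof.* Every state of $M\cdot X$ lies in a copy of $X$, and a cube starting at its image in $X$ lifts into that copy. So fold maps are open, and Theorem 9 gives the second statement.

For the first, let $X$ be the system $*\xrightarrow{a}1\xrightarrow{b}2$. Let $Y$ be obtained by adding a state $3$ and a transition $*\xrightarrow{a}3$. There are maps in both directions, so $X$ and $Y$ are mutually similar.

Suppose $X\leftarrow Z\to Y$ is a span of open maps. Lift $*\xrightarrow{a}3$ to a transition $*\xrightarrow{a}z$ of $Z$. The state $z$ maps to $1$ in $X$, so it has an outgoing $b$-transition. But it maps to $3$ in $Y$, which has none. Hence $X$ and $Y$ are not bisimilar. ∎

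Gaucher [G2] ruled out particular families of model structures for a version of this question restricted to systems arising from process algebras. Corollary 10 concerns all systems and makes no assumption on the model structure.

This setting also gives a natural case of Theorem A that the earlier ZFC results do not cover. Take $I=P$, so that the trivial fibrations are the open maps. Every state of a cofibrant object is reachable from $*$, since this property is preserved by attaching cells, by colimits of chains and by retracts. Hence the only cofibrant object mapping to $\{*\}\sqcup C_1[a]$ is $\{*\}$. The inclusion
$$\{*\}\sqcup\{0_1\}\to\{*\}\sqcup C_1[a]$$
therefore has the right lifting property against all maps between cofibrant objects, yet it is not open. So $\mathrm{cof}(P)$ is not tractable. Its left determined model structure exists by Theorem A.
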